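\documentclass{amsart}
\usepackage{a4wide,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hp}{\widehat\psi}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Compressible dilute polymers by a single singular limit]
{Existence of global weak solutions to compressible FENE bead-spring chain models
by a single singular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

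\begin{abstract}
Barrett and S\"uli proved that the compressible isentropic Navier--Stokes--Fokker--Planck
system for FENE-type bead-spring chains, with centre-of-mass diffusion and a quadratic
interaction term in the stress, has global weak solutions for large data, in two and three
dimensions and for every adiabatic exponent $\gamma>\frac32$. We give a short proof of the
full theorem. The Fokker--Planck equation is neither truncated nor discretized. The fluid
equations are regularized with one parameter, which multiplies both an artificial viscosity
and an artificial pressure; the regularized problem is solved by Galerkin's method, and the
parameter is removed in one limit. This is made possible by truncating a scalar potential of
the momentum before pairing it with the renormalized continuity equation. No existence or
compactness theorem for compressible flow is assumed.
\end{abstract}

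\maketitle

\section{Introduction}

This paper gives a short proof of the existence theorem of Barrett and S\"uli
\cite[Theorem 6.1]{BS} for compressible dilute polymeric fluids. The solvent fills a bounded
Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$. A polymer molecule is a chain of $K$
springs with conformation $q=(q_1,\dots,q_K)\in D:=D_1\times\dots\times D_K$, where each
$D_i\subset\R^d$ is an open ball of finite radius centred at $0$. For a given $T>0$, the
density $\rho(x,t)$, the velocity $u(x,t)$ and the polymer distribution
$\psi(x,q,t)=M(q)\,\hp(x,q,t)$ are to satisfy
\begin{subequations}\label{P}
\begin{align}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)&=\dv\big(S(\nabla u)+\tau\big)+\rho f,\\
\partial_t\psi+\dv_x(u\psi)+\sum_{i=1}^K\dv_{q_i}\big((\nabla u)q_i\,\psi\big)
&=\varepsilon\Delta_x\psi+\frac1{4\lambda}\sum_{i,j=1}^KA_{ij}\dv_{q_i}\big(M\nabla_{q_j}\hp\big),
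\end{align}
\end{subequations}
with $u=0$ on $\partial\Omega$, zero flux of $\psi$ through $\partial(\Omega\times D)$, and
$(\rho,\rho u,\psi)=(\rho_0,\rho_0u_0,M\hp_0)$ at $t=0$. Here $(\nabla u)_{ij}=\partial_ju_i$,
\[
p(\rho)=c_p\rho^\gamma,\qquad
S(X)=\tfrac12\mu^S(X+X^{\rm T})+\big(\mu^B-\tfrac1d\mu^S\big)(\operatorname{tr}X)\,I,
\]
and $M=\prod_iM_i$, where $M_i$ is the probability density on $D_i$ proportional to
$\exp(-U_i(\frac12|q_i|^2))$. Writing $U_i'$ for $U_i'(\frac12|q_i|^2)$, the polymer number
density and the extra stress are
\[
\varrho=\int_D\psi\,{\rm d}q,\qquad \tau=\tau_1(\hp)-\fz\varrho^2I,\qquad
\tau_1(\hp)=k\int_DM\hp\,\Big(\sum_{i=1}^KU_i'\,q_i\otimes q_i-(K+1)I\Big)\,{\rm d}q .
\]
We call this problem (P). Let $\cF(s)=s\log s-s+1$. The following hypotheses are in force
throughout.
\begin{itemize}
\item[(H1)] $\gamma>\frac32$, $\mu^B\ge0$, the constants $c_p,\mu^S,k,\fz,\varepsilon,\lambda$
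are positive, and $A=(A_{ij})$ is symmetric and positive definite.
\item[(H2)] $U_i$ is of class $C^1$. With $\delta_i=\operatorname{dist}(q_i,\partial D_i)$ and some
$\theta_i>1$, the functions $\delta_i^{-\theta_i}M_i$ and $\delta_iU_i'$ lie between positive
constants on $D_i$.
\item[(H3)] $0\le\rho_0\in L^\infty(\Omega)$, $u_0\in L^2(\Omega)$,
$f\in L^2(0,T;L^\infty(\Omega))$, $\hp_0\ge0$, $M\cF(\hp_0)\in L^1(\Omega\times D)$ and
$\varrho_0:=\int_DM\hp_0\,{\rm d}q\in L^2(\Omega)$.
\end{itemize}
These are the hypotheses of \cite{BS}, except that $\partial\Omega\in C^{2,\theta}$ and
$\varrho_0\in L^\infty(\Omega)$ are not required.

The proof in \cite{BS} involves five parameters: a time step, two cut-offs in the
Fokker--Planck equation (one of them tied to a hyperviscosity), an artificial viscosity and an
artificial pressure. They are removed in four successive limits, and each of the last two
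requires its own effective viscous flux argument. Feireisl, Lu and S\"uli \cite{FLS} proved
sequential stability for a version of (P) with variable viscosities, taking the existence of
solutions as given. For incompressible solvents, constructions by Galerkin's method are due to
Bul\'{\i}\v cek, M\'alek and S\"uli \cite{BMS} and to He and S\"uli \cite{HS}. The theory of the
solvent equations alone is due to Lions \cite{Lions} and to Feireisl, Novotn\'y and
Petzeltov\'a \cite{Fei,FNP}. In the scheme of \cite{FNP} the artificial viscosity is removed first
and the artificial pressure afterwards. The recent preprints \cite{HPZ,LZ}, which lower $\gamma$ in
the absence of polymers, retain a separate artificial-pressure limit. A construction without
artificial viscosity is given in \cite{CMZ} for $\gamma\ge\frac95$.

The reason for the two separate limits is the following. If $\alpha\Delta\rho$ is added to the
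continuity equation, then the equation for a nonlinear function $b(\rho)$ acquires the source
$-\alpha b''(\rho)|\nabla\rho|^2$, which is bounded in $L^1$ only. Both the pressure estimate and
the effective viscous flux identity pair this equation with a potential of the momentum, such
as $\Delta^{-1}\dv(\rho u)$, and for small $\gamma$ that potential is not known to be bounded.
One therefore lets $\alpha\to0$ while a large power in the pressure still permits the choice
$b(\rho)=\rho$, and then starts again.

We truncate the potential instead. Truncation at a large height gives equi-integrability of
the pressure. Truncation of the difference between the potential and its limit at a small
height gives the flux identity. The second device is modelled on Boccardo and Murat \cite{BM}
and is close to the div-curl lemma of Conti, Dolzmann and M\"uller \cite{CDM}. We are not aware of
an earlier use of such truncations to merge the two limits. The proof has three steps.

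\emph{Step 1.} We add $\alpha\Delta\rho$ and $\alpha\Delta(\rho u)$ to the fluid equations (as is
done, for instance, in \cite{BFH}) and $\alpha\rho^6$ to the pressure. This is problem
(P$_\alpha$) of Section \ref{s2}. In Section \ref{s3} we solve it with $u$ confined to a
finite-dimensional space. The equations for $\rho$ and $\psi$ are then linear with bounded
coefficients, so they are solved exactly, and the formal energy identity of \cite{BS} holds
rigorously.

\emph{Step 2.} In Section \ref{s4} one compactness lemma handles every term except the pressure.
As in Masmoudi \cite{Mas}, the stress is controlled by a Hardy inequality, and the compactness
of $\psi$ is obtained locally and extended by Vitali's theorem, in the spirit of \cite{BMS}.
For fixed $\alpha$ the density is compact, and (P$_\alpha$) is solved.

\emph{Step 3.} In Section \ref{s5} we let $\alpha\to0$. The two truncation arguments are Lemmas
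\ref{l:equi} and \ref{l:flux}. The commutator computation in Lemma \ref{l:flux} comes from
\cite{Lions,FNP}, the oscillation argument in Lemma \ref{l:strong} is Feireisl's \cite{Fei}, and
the final pressure estimate follows Feireisl and Petzeltov\'a \cite{FP}; all three are proved
here. The main result is Theorem \ref{main}.

The general results of analysis that we quote are stated in the Appendix, as (A1)--(A6).

\section{The polymer model (P$_\alpha$)}\label{s2}

We write $\Omega_T=\Omega\times(0,T)$, $\iint$ for the integral over $\Omega_T$, $\|\cdot\|_a$ for
the norm of $L^a(\Omega_T)$, $L^aL^b$ for $L^a(0,T;L^b(\Omega))$, and so on. The conjugate
exponent of $a$ is $a'$, and $C_w$ denotes weak continuity in time. Let $O=\Omega\times D$,
$y=(x,q)$, and let $L^a_M$ and $H^1_M$ be the Lebesgue and Sobolev spaces on $O$ with weight $M$.
The drift and the diffusion matrix of the Fokker--Planck equation are
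\[
V[u]=\big(u,(\nabla u)q_1,\dots,(\nabla u)q_K\big),\qquad
\mathbb A=\operatorname{diag}\big(\varepsilon I,\tfrac1{4\lambda}A\otimes I\big).
\]
Two exponents are fixed throughout:
\[
z=\tfrac{2\gamma}{\gamma+1}>\tfrac65,\qquad r=\max\big\{4,\tfrac{6\gamma}{2\gamma-3}\big\},
\qquad\text{so that}\qquad \tfrac1{r'}=\max\big\{\tfrac34,\tfrac1z+\tfrac16\big\}<1 .
\]
For $\alpha\in[0,1]$ put $p_\alpha(s)=c_ps^\gamma+\alpha s^6$ and
$P_\alpha(s)=\frac{c_p}{\gamma-1}s^\gamma+\frac\alpha5s^6$, so that $sP_\alpha''=p_\alpha'$. The
energy and its dissipation rate are
\begin{align*}
\cE_\alpha&=\int_\Omega\Big(\tfrac12\rho|u|^2+P_\alpha(\rho)+\fz\varrho^2\Big)+k\int_OM\cF(\hp),\\
\cD&=\int_\Omega\Big(S(\nabla u):\nabla u+2\fz\varepsilon|\nabla\varrho|^2\Big)
+4k\int_OM\,\mathbb A\nabla_y\sqrt{\hp}\cdot\nabla_y\sqrt{\hp},
\end{align*}
and $\cE_\alpha^0$ is the energy of the initial data.

\begin{definition}\label{def}
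A weak solution of {\rm(P$_\alpha$)} is a triple $(\rho,u,\hp)$ with $\rho\ge0$, $\hp\ge0$,
\begin{equation}\label{reg}
\begin{gathered}
\rho\in C_w([0,T];L^\gamma),\qquad u\in L^2H^1_0,\qquad m:=\rho u\in C_w([0,T];L^z),\qquad
\varrho\in L^\infty L^2\cap L^2H^1,\\
\hp\in C_w([0,T];L^1_M),\qquad \cF(\hp)\in L^\infty L^1_M,\qquad \sqrt{\hp}\in L^2H^1_M,
\end{gathered}
\end{equation}
and with $\rho\in L^\infty L^6\cap L^2H^1$ if $\alpha>0$, such that
\begin{subequations}\label{weak}
\begin{align}
\int_\Omega(\rho(t)-\rho_0)\,\eta&=\int_0^t\!\!\int_\Omega(m-\alpha\nabla\rho)\cdot\nabla\eta,\label{C}\\
\int_\Omega(m(t)-\rho_0u_0)\cdot w&=\int_0^t\!\!\int_\Omega
\Big[\big(m\otimes u+p_\alpha(\rho)I-S(\nabla u)-\tau\big):\nabla w
+\alpha m\cdot\Delta w+\rho f\cdot w\Big],\label{M}\\
\int_OM(\hp(t)-\hp_0)\,\varphi&=\int_0^t\!\!\int_OM\big(\hp\,V[u]-\mathbb A\nabla_y\hp\big)\cdot\nabla_y\varphi
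\label{FP}
\end{align}
for all $t$ and all $\eta\in C^\infty(\overline\Omega)$, $w\in C_c^\infty(\Omega)^d$,
$\varphi\in W^{1,\infty}(O)$, and such that, for a.a.\ $t$,
\begin{equation}\label{E}
\cE_\alpha(t)+\int_0^t\cD\le\cE_\alpha^0+\int_0^t\!\!\int_\Omega m\cdot f .
\end{equation}
\end{subequations}
Problem {\rm(P$_0$)} is {\rm(P)}.
\end{definition}

We begin with the properties of the Kramers stress. Let
$J(\hp)=\int_DM(\hp+|\nabla_q\sqrt{\hp}|^2)\,{\rm d}q$.

\begin{lemma}\label{l:stress}
For nonnegative $\hp_1,\hp_2$ with $\sqrt{\hp_1},\sqrt{\hp_2}\in H^1_M$ we have, a.e.\ in $\Omega$,
\begin{equation}\label{tau}
|\tau_1(\hp_1)-\tau_1(\hp_2)|^2\le C\,\big(J(\hp_1)+J(\hp_2)\big)\int_DM|\hp_1-\hp_2|\,{\rm d}q .
\end{equation}
The map $\tau_1:L^2_M\to L^2(\Omega)$ is bounded, and for $\hp\in H^1_M$, $v\in C_c^\infty(\Omega)^d$,
\begin{equation}\label{ibp}
k\int_OM\,V[v]\cdot\nabla_y\hp=\int_\Omega\tau_1(\hp):\nabla v .
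\end{equation}
\end{lemma}

\begin{proof}
By (H2) and Hardy's inequality (A1) in the variable $q_i$,
\[
\int_DM(U_i')^2g^2\,{\rm d}q\le C\int_DM(g^2+|\nabla_qg|^2)\,{\rm d}q .
\]
Since $|\tau_1(\hp)|\le C\sum_i\int_DMU_i'|\hp|\,{\rm d}q$, the first two assertions follow by the
Cauchy--Schwarz inequality, on taking $g=\sqrt{\hp_1}$, $\sqrt{\hp_2}$ and $1$. As
$\nabla_{q_i}M=-MU_i'q_i$, integration by parts gives
$\int_DM\nabla_{q_i}\hp\otimes q_i\,{\rm d}q=\int_DM\hp\,(U_i'q_i\otimes q_i-I)\,{\rm d}q$.
There is no boundary term, because a cut-off at distance $\delta$ from $\partial D_i$ produces an
error of at most $C\int_{\{\delta_i<2\delta\}}MU_i'|\hp|\,{\rm d}q\to0$. Together with
$\int_\Omega v\cdot\nabla\varrho=-\int_\Omega\varrho\dv v$, this is \eqref{ibp}.
\end{proof}

\begin{lemma}\label{l:bounds}
Suppose that \eqref{reg} and \eqref{E} hold and that $\int_\Omega\rho(t)=\int_\Omega\rho_0$. Then,
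for a.a.\ $t$,
\begin{equation}\label{gron}
\cE_\alpha(t)+\int_0^t\cD\le{\rm e}^t\Big[\cE_\alpha^0
+\tfrac12\int_0^t\|f\|_{L^\infty(\Omega)}^2\int_\Omega\rho_0\Big].
\end{equation}
Moreover, with $C$ depending on $\alpha$ and the initial data only through upper bounds for
$\cE_\alpha^0$ and $\int_\Omega\rho_0$,
\begin{subequations}\label{bounds}
\begin{gather}
\|\rho\|_{L^\infty L^\gamma}+\alpha^{1/6}\|\rho\|_{L^\infty L^6}+\|u\|_{L^2H^1}
+\|m\|_{L^\infty L^z}+\|m\otimes u\|_{L^2L^{r'}}\le C,\label{b1}\\
\|\cF(\hp)\|_{L^\infty L^1_M}+\big\|\sqrt{\hp}\big\|_{L^2H^1_M}
+\|\varrho\|_{L^\infty L^2\cap L^2H^1}+\|\tau\|_{L^2L^{4/3}\cap L^1L^{12/7}}\le C,\label{b2}\\
\|\hp\,V[u]\|_{L^2L^1_M}+\|\nabla_y\hp\|_{L^2L^1_M}\le C.\label{b3}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
The inequality $2m\cdot f\le\rho|u|^2+\rho|f|^2$ and Gronwall's lemma give \eqref{gron}. For
$u\in H^1_0$, integration by parts shows that
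$\int_\Omega S(\nabla u):\nabla u\ge\frac12\mu^S\int_\Omega|\nabla u|^2$. Hence \eqref{b1} follows from
$m=\sqrt\rho\,\sqrt\rho\,u$ and $H^1\subset L^6$, and the first three bounds in \eqref{b2} are
immediate. By interpolation,
\begin{equation}\label{interp}
L^\infty L^2\cap L^2H^1\subset L^2L^6\cap L^4L^3\cap L^{10/3}(\Omega_T).
\end{equation}
So $\varrho^2$ is bounded in $L^2L^{3/2}\cap L^1L^3$. By \eqref{tau},
$|\tau_1|\le C\sqrt\varrho\,\sqrt{J}$, where $\sqrt J$ is bounded in $L^2L^2$ and $\sqrt\varrho$ in
$L^\infty L^4\cap L^4L^{12}$. This bounds $\tau$. Finally, \eqref{b3} follows from
$\int_DM\hp|V[u]|\,{\rm d}q\le C\varrho(|u|+|\nabla u|)$ and
$\nabla_y\hp=2\sqrt{\hp}\,\nabla_y\sqrt{\hp}$.
\end{proof}

\section{Existence of a solution to (P$_\alpha^N$), a Galerkin approximation of (P$_\alpha$)}\label{s3}

Fix $\alpha\in(0,1]$. Choose linearly independent $w_1,w_2,\ldots\in C_c^\infty(\Omega)^d$ whose span
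is dense in $C_c^\infty(\Omega)^d$ for the $C^2(\overline\Omega)$ norm, and let
$X_N=\operatorname{span}\{w_1,\dots,w_N\}$. Problem (P$_\alpha^N$) asks for $u\in C([0,T];X_N)$,
$\rho$ and $\hp$ satisfying \eqref{C}--\eqref{FP}, where $w$ is restricted to $X_N$ and
$\rho_0,\hp_0$ are replaced by
\[
\rho_0^N=\rho_0+N^{-1},\qquad \hp_0^N=\min\{\hp_0,N\}.
\]
Since $\cF(\hp_0^N)\le\cF(\hp_0)$, the energy $\cE_\alpha^{0,N}$ of $(\rho_0^N,u_0,\hp_0^N)$ is bounded
uniformly in $\alpha$ and $N$, and $\limsup_N\cE_\alpha^{0,N}\le\cE_\alpha^0$.

One linear result serves for both $\hp$ and $\rho$.

\begin{lemma}\label{l:lin}
Let $V$ be a bounded measurable vector field on $O\times(0,T)$ and $0\le g_0\in L^2_M$. There is a
unique $g\in L^2H^1_M\cap H^1(0,T;(H^1_M)')$ with $g(0)=g_0$ and
\[
\langle\partial_tg,\varphi\rangle=\int_OM(gV-\mathbb A\nabla g)\cdot\nabla\varphi
\qquad\forall\varphi\in H^1_M .
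\]
It is nonnegative, and $V\mapsto g$ is Lipschitz on bounded sets from $L^\infty$ to
$C([0,T];L^2_M)$. If $\beta\in C^1(\R)$ and $\beta'$ is Lipschitz and piecewise $C^1$, then
\begin{equation}\label{chain}
\frac{\rm d}{{\rm d}t}\int_OM\beta(g)=\int_OM\beta''(g)\,(gV-\mathbb A\nabla g)\cdot\nabla g .
\end{equation}
The same is true with $(\Omega,1,\alpha I)$ or $(\Omega,1,\varepsilon I)$ in place of $(O,M,\mathbb A)$.
\end{lemma}

\begin{proof}
Existence and uniqueness are given by (A2). To obtain \eqref{chain}, test with $\beta'(g)$; the
chain rule in time follows by mollifying $g$ in $t$. The choice $\beta(s)=\min\{s,0\}^2$ and
Gronwall's lemma give $g\ge0$. Testing the equation with $g$, and the difference of two
equations with the difference of their solutions, gives the Lipschitz dependence.
\end{proof}

\begin{lemma}\label{l:gal}
Problem {\rm(P$_\alpha^N$)} has a solution. It satisfies \eqref{reg}, \eqref{E} with
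$\cE_\alpha^{0,N}$ on the right, and \eqref{bounds}. In addition,
\begin{equation}\label{visc}
\alpha\|\nabla\rho^{\gamma/2}\|_2^2+\alpha^2\|\nabla\rho^3\|_2^2\le C,\qquad
\alpha\|\nabla\rho\|_2\le C\alpha^{1/3}.
\end{equation}
All constants are independent of $\alpha$ and $N$.
\end{lemma}

\begin{proof}
\emph{The fixed-point map.} Given $v\in C([0,T];X_N)$, let $\hp$ and $\rho$ be the solutions from
Lemma \ref{l:lin} with drifts $V[v]$ and $v$, diffusion matrices $\mathbb A$ and $\alpha I$, and data
$\hp_0^N$ and $\rho_0^N$. With $\Lambda(t)=\int_0^t\|\dv v\|_{L^\infty(\Omega)}$,
\begin{equation}\label{maxp}
N^{-1}{\rm e}^{-\Lambda(t)}\le\rho\le\|\rho_0^N\|_{L^\infty(\Omega)}\,{\rm e}^{\Lambda(t)} .
\end{equation}
Indeed, the two bounds are a subsolution and a supersolution, and one tests with the negative
or positive part of the difference.

Next define $u=\sum_ic_i(t)w_i$ by \eqref{M} for $w\in X_N$, with $m=\rho u$ and with $m\otimes v$ in
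place of $m\otimes u$. This is a linear system $(\mathbb Mc)'=\mathbb Nc+F$, where
$\mathbb M_{ij}=\int_\Omega\rho\,w_i\cdot w_j$. For $v$ in a bounded set, $\mathbb M$, $\mathbb M^{-1}$ and
$\mathbb N$ are bounded by \eqref{maxp}, $\mathbb M'$ is bounded by the equation for $\rho$, and $F$ is
bounded in $L^2(0,T)$. Thus $c$ is bounded in $H^1(0,T)$. By Lemmas \ref{l:stress} and \ref{l:lin},
$\mathbb M$, $\mathbb N$ and $F$ depend continuously on $v$. Hence $v\mapsto u$ is a continuous compact
map of $C([0,T];X_N)$ into itself.

\emph{The energy identity.} Test functions independent of $q$ show that $\varrho$ solves the problem
of Lemma \ref{l:lin} on $\Omega$ with drift $v$ and diffusion $\varepsilon I$. Apply \eqref{chain} to
$\rho$ with $\beta=P_\alpha$, as \eqref{maxp} allows, and to $\varrho$ with $\beta(s)=s^2$. Apply it also to
$\hp$ with $\beta(s)=\cF(s+\delta)$ for $s\geq0$, let $\delta\to0$ by monotone and dominated
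convergence, and use \eqref{ibp}. We obtain
\begin{align*}
\frac{\rm d}{{\rm d}t}\int_\Omega P_\alpha(\rho)+\alpha\int_\Omega P_\alpha''(\rho)|\nabla\rho|^2
&=-\int_\Omega p_\alpha(\rho)\dv v,\\
\frac{\rm d}{{\rm d}t}\int_\Omega\fz\varrho^2+2\fz\varepsilon\int_\Omega|\nabla\varrho|^2
&=-\int_\Omega\fz\varrho^2\dv v,\\
\frac{\rm d}{{\rm d}t}\int_OkM\cF(\hp)+4k\int_OM\mathbb A\nabla_y\sqrt{\hp}\cdot\nabla_y\sqrt{\hp}
&=\int_\Omega\tau_1:\nabla v .
\end{align*}
Testing the equation for $u$ with $u$, and subtracting that for $\rho$ tested with $\frac12|u|^2$, gives
\[
\frac{\rm d}{{\rm d}t}\int_\Omega\tfrac12\rho|u|^2
+\int_\Omega\big(S(\nabla u):\nabla u+\alpha\rho|\nabla u|^2\big)
=\int_\Omega\big(p_\alpha(\rho)I-\tau\big):\nabla u+\int_\Omega\rho f\cdot u .
\]
Also $\int_\Omega\rho_0^N|u(0)|^2\le\int_\Omega\rho_0^N|u_0|^2$, because $u(0)$ is the projection of $u_0$
onto $X_N$ in $L^2(\rho_0^N{\rm d}x)$.

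Suppose that $v=\varkappa u$ with $\varkappa\in(0,1]$. Add $\varkappa$ times the last identity to the
preceding three. The terms containing $p_\alpha$ and $\tau$ cancel, and Gronwall's lemma bounds
$\varkappa\sup_t\int_\Omega\rho|u|^2+\varkappa\|\nabla u\|_2^2$ independently of $\varkappa$. So $v$ is bounded
in $L^2(0,T;X_N)$, then $\rho$ is bounded below by \eqref{maxp}, and then $v$ is bounded in
$C([0,T];X_N)$. Schaefer's theorem provides a fixed point.

For $\varkappa=1$ the same sum is \eqref{E} with the additional term
$\alpha\int_0^t\int_\Omega P_\alpha''(\rho)|\nabla\rho|^2$ on the left. This gives \eqref{bounds} and the first
part of \eqref{visc}. Finally, \eqref{chain} with $\beta(s)=s^2$ and \eqref{b1} yield
$2\alpha\|\nabla\rho\|_2^2\le C+\|\rho\|_4^2\|\dv u\|_2\le C\alpha^{-1/3}$.
\end{proof}

\section{Existence of a solution to (P$_\alpha$)}\label{s4}

We shall repeatedly use the following observation. For $a>\frac65$ the embedding
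$L^a(\Omega)\subset H^{-1}(\Omega)$ is compact. Therefore
\begin{equation}\label{prod}
\left.\begin{array}{l}
g_n\text{ bounded in }L^\infty L^a,\quad g_n(t)\wto g(t)\text{ for a.a. }t\\[2pt]
u_n\wto u\text{ in }L^2H^1_0
\end{array}\right\}
\ \Longrightarrow\
\left\{\begin{array}{l}
g_n\to g\text{ in }L^2H^{-1},\\[2pt]
\iint g_nu_n\phi\to\iint gu\phi
\end{array}\right.
\end{equation}
for every $\phi\in C^1(\overline{\Omega_T})$. Subsequences are not relabelled.

\begin{lemma}\label{l:comp}
Let $(\rho_n,u_n,\hp_n)$ be either
\begin{itemize}
\item[(a)] the solutions of {\rm(P$_\alpha^n$)} from Lemma \ref{l:gal}, with $\alpha>0$ fixed; or
\item[(b)] weak solutions of {\rm(P$_{\alpha_n}$)} that satisfy \eqref{visc} uniformly, with
$\alpha_n\downarrow\alpha:=0$.
\end{itemize}
Then, along a subsequence, for every $t\in[0,T]$,
\begin{equation}\label{conv}
\begin{gathered}
\rho_n(t)\wto\rho(t)\text{ in }L^\gamma,\qquad m_n(t)\wto m(t)\text{ in }L^z,\qquad
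u_n\wto u\text{ in }L^2H^1_0,\\
m_n\otimes u_n\wto m\otimes u\text{ in }L^2L^{r'},\qquad \tau_n\to\tau\text{ in }L^{5/4}(\Omega_T),
\end{gathered}
\end{equation}
where $m=\rho u$ and $\tau$ is the stress of a function $\hp$. The triple $(\rho,u,\hp)$ has every
property in Definition \ref{def}, with the possible exception of \eqref{M}.
\end{lemma}

\begin{proof}
The bounds \eqref{bounds} hold uniformly in $n$, so we may assume that $u_n\wto u$. By these bounds,
\eqref{visc} and the equations, the functions $\int_\Omega\rho_n\eta$, $\int_\Omega m_n\cdot w_i$ (for
$n\ge i$) and $\int_OM\hp_n\varphi$ are bounded in $H^1(0,T)$. The values $\rho_n(t)$, $m_n(t)$, $\hp_n(t)$
stay in weakly compact subsets of $L^\gamma$, $L^z$, $L^1_M$; for $\hp_n$ this is due to the entropy
bound. By the Arzel\`a--Ascoli theorem they converge weakly, for each $t$, to weakly continuous
limits. Now \eqref{prod} gives $m=\rho u$ and the convergence of $m_n\otimes u_n$. With \eqref{visc} we
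may pass to the limit in \eqref{C}.

Let $O'\Subset O$ be a ball. On $O'$ the weight $M$ is $C^1$ and bounded below. By \eqref{b3} and
\eqref{FP}, $\psi_n$ is bounded in $L^2(0,T;W^{1,1}(O'))$ and $\partial_t\psi_n$ in
$L^2(0,T;H^{-\varsigma}(O'))$ for large $\varsigma$. By (A3), $\hp_n\to\hp$ locally in measure. The entropy
bound and Vitali's theorem upgrade this to convergence in $L^1L^1_M$. It follows that
\[
\sqrt{\hp_n}\to\sqrt{\hp}\ \text{ strongly in }L^2L^2_M\text{ and weakly in }L^2H^1_M,\qquad
\nabla_y\hp_n\wto\nabla_y\hp\ \text{ in }L^1L^1_M .
\]
The functions $e_n=\int_DM|\hp_n-\hp|\,{\rm d}q\le\varrho_n+\varrho$ tend to $0$ in $L^1(\Omega_T)$ and are
bounded in $L^{10/3}(\Omega_T)$ by \eqref{interp}. Hence $\|e_n\|_2\to0$. In the drift term of
\eqref{FP}, replacing $\hp_n$ by $\hp$ costs at most $C\|e_n\|_2\|u_n\|_{L^2H^1}$, after which the weak
convergence of $u_n$ suffices. So \eqref{FP} holds in the limit. Furthermore, by \eqref{tau},
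\[
\|\tau_n-\tau\|_1\le C\|e_n\|_1^{1/2}+C\|e_n\|_2\to0,
\]
and the bound on $\tau_n$ in $L^{4/3}(\Omega_T)$ gives convergence in $L^{5/4}(\Omega_T)$.

Finally, integrate \eqref{E} against a nonnegative function in $C_c^\infty(0,T)$. The kinetic energy
and the work of $f$ converge by \eqref{conv}, and the remaining terms on the left are weakly lower
semicontinuous. This proves \eqref{E} for the limit. The regularity required in Definition
\ref{def} follows from the uniform bounds.
\end{proof}

\begin{theorem}\label{t:alpha}
For each $\alpha\in(0,1]$, problem {\rm(P$_\alpha$)} has a weak solution that satisfies \eqref{bounds} and
\eqref{visc} with constants independent of $\alpha$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:comp}(a). The sequence $\rho_n$ converges in $L^2H^{-1}$ and is bounded in $L^2H^1$,
so it converges in $L^2(\Omega_T)$. By \eqref{b1}, \eqref{visc} and \eqref{interp}, $\rho_n^{\gamma/2}$ and
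$\rho_n^3$ are bounded in $L^{10/3}(\Omega_T)$, so $p_\alpha(\rho_n)\to p_\alpha(\rho)$ in $L^1(\Omega_T)$. With
\eqref{conv} this gives \eqref{M} for $w=w_i$, and by density for all $w$. The estimates
\eqref{visc} persist by lower semicontinuity.
\end{proof}

\section{Existence of a solution to (P)}\label{s5}

Let $\alpha_n\downarrow0$, let $(\rho_n,u_n,\hp_n)$ be given by Theorem \ref{t:alpha}, and let
$(\rho,u,\hp)$ be the limit from Lemma \ref{l:comp}(b). What remains is the pressure. By \eqref{b1},
\eqref{visc} and H\"older's inequality,
\begin{equation}\label{small}
\alpha_n\|\nabla\rho_n\|_2\le C\alpha_n^{1/3},\qquad \|m_n\|_2\le C\alpha_n^{-1/6},\qquad
\alpha_n\|\nabla m_n\|_{L^1L^{3/2}}\le C\alpha_n^{1/3}.
\end{equation}
The exponent $6$ in $p_\alpha$ was chosen so that the product of the first two bounds tends to zero.
We write the momentum equation as
\begin{equation}\label{mom}
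\partial_tm_n+\dv(\pi_nI+\Sigma_n)=\rho_nf,\qquad
\begin{aligned}
\pi_n&=p_{\alpha_n}(\rho_n),\\
\Sigma_n&=m_n\otimes u_n-S(\nabla u_n)-\tau_n-\alpha_n\nabla m_n .
\end{aligned}
\end{equation}
Here $\pi_n\geq0$ is bounded in $L^\infty L^1$, and
\begin{equation}\label{split}
\Sigma_n=(\text{a bounded sequence in }L^2L^{r'})+(\text{a null sequence in }L^1L^{r'}).
\end{equation}
Any sequence of this form is equi-integrable on $\Omega_T$.

\subsection{The renormalized viscous continuity equation}

Let $\cT$ be the set of $b\in C^2[0,\infty)$ that are affine near $0$ and constant near $\infty$. Put
\[
b^\sharp(s)=b(s)-sb'(s),\qquad
[b]=\sup_{s>0}\Big(\frac{|b(s)|+|sb'(s)|}{(1+s)^{\gamma/2}}+s^{2-\gamma}|b''(s)|\Big),
\]
and let $\cL_n=\partial_t+u_n\cdot\nabla$, $\cL=\partial_t+u\cdot\nabla$. The first bound in \eqref{visc}
implies that
\begin{equation}\label{diss}
\alpha_n\iint|b''(\rho_n)|\,|\nabla\rho_n|^2\le C\sup_{s>0}s^{2-\gamma}|b''(s)| .
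\end{equation}

\begin{lemma}\label{l:ren}
Let $b\in\cT$, and let $W\in L^\infty(\Omega_T)\cap L^2H^1$ with $\partial_tW\in L^1(\Omega_T)$. Then, with
$b$ and its derivatives evaluated at $\rho_n$,
\begin{equation}\label{ren}
\Big[\int_\Omega bW\Big]_0^t=\int_0^t\!\!\int_\Omega\Big(b\,\cL_nW
+W\big(b^\sharp\dv u_n-\alpha_nb''|\nabla\rho_n|^2\big)-\alpha_nb'\,\nabla\rho_n\cdot\nabla W\Big),
\end{equation}
and consequently
\begin{equation}\label{key}
\Big|\iint b(\rho_n)\,\cL_nW\Big|\le C\,[b]\,\|W\|_\infty+C\alpha_n^{1/3}\sup|b'|\;\|\nabla W\|_2 .
\end{equation}
Along a subsequence, $b(\rho_n(t))$ converges weakly-$*$ in $L^\infty(\Omega)$ for a.a.\ $t$ to a limit
$\overline b(t)$, and $b(\rho_n)u_n\wto\overline b\,u$ in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
By \eqref{small}, $\partial_t\rho_n\in L^2(0,T;(H^1)')$, so \eqref{C} may be tested with
$b'(\rho_n)W\in L^2H^1$. Mollifying $\rho_n$ in time shows that
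$\int_0^t\langle\partial_t\rho_n,b'W\rangle=[\int_\Omega bW]_0^t-\int_0^t\int_\Omega b\,\partial_tW$. Since
$\rho_nb''\nabla\rho_n=-\nabla b^\sharp(\rho_n)$ and $u_n$ vanishes on $\partial\Omega$,
\[
\int_\Omega\rho_nu_n\cdot\nabla(b'W)=\int_\Omega\big(b\,u_n\cdot\nabla W+b^\sharp W\dv u_n\big).
\]
This proves \eqref{ren}. The functions $b(\rho_n)$ and $b^\sharp(\rho_n)$ are bounded by $C[b]$ in
$L^\infty L^2$, so \eqref{key} follows from \eqref{small} and \eqref{diss}. As $H^2(\Omega)\subset L^\infty(\Omega)$,
\eqref{ren} also bounds $\partial_tb(\rho_n)$ in $L^1H^{-2}$. By (A3), a subsequence of $b(\rho_n)$
converges in $L^2H^{-1}$, and a further one converges in $H^{-1}$ for a.a.\ $t$. The remaining
assertions follow from boundedness and \eqref{prod}.
\end{proof}

We shall use \eqref{key} with $W$ a truncation $h_\ell(\cdot)=\max\{-\ell,\min\{\cdot,\ell\}\}$ of a
potential of the momentum.

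\subsection{Equi-integrability of the pressure}

Fix $\phi_0\in C_c^\infty(\Omega)$ with integral $1$, and let $\cB$ be the Bogovski\u{\i} operator (A4).
Associate with a vector field $m$ the function $\Psi$ defined by
\[
\int_\Omega\Psi g=\int_\Omega m\cdot\cB\Big(g-\phi_0\int_\Omega g\Big),\qquad g\in C_c^\infty(\Omega).
\]
The two estimates in (A4), the second applied with $g=\dv v$, give by duality
\begin{equation}\label{Psi1}
\|\Psi\|_{W^{1,a}(\Omega)}\le C_a\|m\|_{L^a(\Omega)},\qquad 1<a<\infty .
\end{equation}
Suppose that $\partial_tm+\dv(\pi I+\Sigma)=\rho f$ in distributions. Testing with
$\cB(g-\phi_0\int_\Omega g)$, and noting that $H^1\subset L^{\gamma'}$, we find that
\begin{equation}\label{Psi2}
\partial_t\Psi=\pi+G,\qquad
\|G\|_{L^a(\Omega)}\le C_a\big(\|\pi\|_{L^1(\Omega)}+\|\Sigma\|_{L^a(\Omega)}+\|\rho f\|_{L^\gamma(\Omega)}\big),
\quad 1<a\le2,
\end{equation}
where $G$ depends linearly on $(\pi,\Sigma,\rho f)$.

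\begin{lemma}\label{l:equi}
The sequence $\pi_n$ is equi-integrable on $\Omega_T$, and $\alpha_n\rho_n^6\to0$ in $L^1(\Omega_T)$.
\end{lemma}

\begin{proof}
Let $\Psi_n,G_n$ correspond to \eqref{mom}. By \eqref{Psi1}, $\Psi_n$ is bounded in
$L^\infty W^{1,z}\subset L^\infty L^2$, and $\|\nabla\Psi_n\|_2\le C\alpha_n^{-1/6}$. Hence $u_n\cdot\nabla\Psi_n$ is
bounded in $L^2L^{r'}$. By \eqref{split} and \eqref{Psi2}, $|G_n|+|u_n\cdot\nabla\Psi_n|$ is equi-integrable.

For $j\ge1$ set $\ell=\sqrt j$, $E=\{|\Psi_n|\ge\ell\}$ and $F=\{\rho_n>j\}$, so that $|E|+|F|\le C/j$. Since
$\partial_t(\Psi_n-h_\ell(\Psi_n))=1_E(\pi_n+G_n)$ and $|s-h_\ell(s)|\le s^2/\ell$,
\[
\int_E\pi_n\le\frac C\ell+\int_E|G_n| .
\]
Let $b_j(s)=\chi(s/j)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on
$[2,\infty)$. Then $[b_j]+\sup|b_j'|\le Cj^{-3/4}$. Now
$\cL_nh_\ell(\Psi_n)=1_{E^c}(\pi_n+G_n+u_n\cdot\nabla\Psi_n)$, so \eqref{key} gives
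\[
\int_{E^c}b_j(\rho_n)\,\pi_n\le C(\ell+1)j^{-3/4}+\int_{F\setminus E}\big(|G_n|+|u_n\cdot\nabla\Psi_n|\big).
\]
Adding the two inequalities, we obtain
\[
\int_{\{\rho_n>2j\}}\pi_n\le Cj^{-1/4}+\int_{E\cup F}\big(|G_n|+|u_n\cdot\nabla\Psi_n|\big),
\]
which tends to $0$ as $j\to\infty$, uniformly in $n$. On $\{\rho_n\le2j\}$ we have $\pi_n\le p_1(2j)$ and
$\alpha_n\rho_n^6\le\alpha_n(2j)^6$. Both assertions follow.
\end{proof}

By the Dunford--Pettis theorem we may assume that $\pi_n$ and $p(\rho_n)$ converge weakly in
$L^1(\Omega_T)$ to the same limit $\overline p\in L^\infty L^1$, and $\overline p\ge p(\rho)$ by convexity. In view
of \eqref{conv}, equation \eqref{M} holds with $\alpha=0$ and $\overline p$ in place of $p(\rho)$. In particular,
\begin{equation}\label{momlim}
\partial_tm+\dv(\overline pI+\Sigma)=\rho f,\qquad \Sigma=m\otimes u-S(\nabla u)-\tau .
\end{equation}

\subsection{The effective viscous flux}

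Let $\nu=(1-\frac1d)\mu^S+\mu^B>0$. We use the operators $\cK=\nabla\Delta^{-1}$ and
$\cR=\nabla^2\Delta^{-1}$ of (A5), functions on $\Omega$ being extended by zero. For a scalar $g$, a vector
$v$ and a matrix $X$, the expression $\cR g$ is a matrix, $\cK\cdot v=\sum_i\cK_iv_i$,
$\cR\cdot v=\nabla(\cK\cdot v)$ and $\cR:X=\sum_{i,j}\cR_{ij}X_{ij}$.

\begin{lemma}\label{l:flux}
For $b\in\cT$, along the subsequence of Lemma \ref{l:ren},
\begin{equation}\label{flux}
\lim_{n\to\infty}\iint b(\rho_n)\big(p(\rho_n)-\nu\dv u_n\big)=\iint\overline b\,\big(\overline p-\nu\dv u\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $g_n=b(\rho_n)$ and $g=\overline b$. Fix $\zeta\in C_c^\infty(\Omega)$ and let
$\Phi_n=\cK\cdot(\zeta m_n)$. Multiplying \eqref{mom} by $\zeta$ and applying $\cK\,\cdot$ gives
\begin{equation}\label{Phi}
\partial_t\Phi_n=-\zeta\pi_n-\cR:(\zeta\Sigma_n)+\cK\cdot Y_n,\qquad
Y_n=(\pi_nI+\Sigma_n)\nabla\zeta+\zeta\rho_nf .
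\end{equation}
Integration by parts shows that
$\int_\Omega S(\nabla(\zeta u_n)):\cR g_n=\nu\int_\Omega g_n\dv(\zeta u_n)$. Thus, multiplying \eqref{Phi} by
$g_n$ and moving $\cR$ and $\cK$ onto $g_n$, we get
\begin{equation}\label{fluxn}
\iint g_n\big(\cL_n\Phi_n+\zeta(\pi_n-\nu\dv u_n)\big)
=\iint\Big(u_n\cdot Q_n+\zeta(\tau_n+\alpha_n\nabla m_n):\cR g_n-Y_n\cdot\cK g_n\Big),
\end{equation}
where
\[
Q_n=g_n\,\cR\cdot(\zeta m_n)-(\cR g_n)\,\zeta m_n+\big(\nu g_nI-S(\cR g_n)\big)\nabla\zeta .
\]
By \eqref{momlim}, the same identities hold for the limits, with $\overline p$ for $\pi_n$ and $0$ for
$\alpha_n$; we denote the corresponding quantities by $\Phi,Y,Q$.

\emph{The right-hand side of \eqref{fluxn} converges to that of the limit identity.} Fix
$a\in(\frac65,z)$. Then $Q_n$ is bounded in $L^\infty L^a$, and $Q_n(t)\wto Q(t)$ for a.a.\ $t$ by (A5). So
\eqref{prod} handles the first term. In the second, $\tau_n+\alpha_n\nabla m_n\to\tau$ in $L^1L^{5/4}$ and
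$\cR g_n\to\cR g$ weakly-$*$ in $L^\infty L^5$. In the third, $Y_n\wto Y$ in $L^1(\Omega_T)$ and
$\cK g_n\to\cK g$ boundedly a.e., so Egorov's theorem applies.

\emph{We claim that $\iint g_n\cL_n\Phi_n\to\iint g\,\cL\Phi$.} The sequence $\Phi_n$ is bounded in
$L^\infty W^{1,z}$ and converges weakly for each $t$. Hence $\Phi_n\to\Phi$ in $L^1(\Omega_T)$. Also
$\|\nabla\Phi_n\|_2\le C\alpha_n^{-1/6}$. The sequence $\partial_t\Phi_n$ is equi-integrable on $\Omega_T$, by
\eqref{Phi}, Lemma \ref{l:equi}, \eqref{split}, and because $\cK$ maps $L^1(\Omega)$ to $L^{5/4}(\Omega)$.

Let $\Phi^\ell$ be the mollification of $\Phi$ in $x$ at scale $1/\ell$, $\ell\in\mathbb N$. Each
$\nabla\Phi^\ell$ is bounded on $\Omega_T$, the sequence $\nabla\Phi^\ell$ is bounded in $L^\infty L^z$, and
$\Phi^\ell$, $\partial_t\Phi^\ell$, $\cL\Phi^\ell$ converge in $L^1(\Omega_T)$ to $\Phi$, $\partial_t\Phi$, $\cL\Phi$. So, with
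$W_{n,\ell}=\Phi_n-\Phi^\ell$, the doubly indexed family $\cL_nW_{n,\ell}$ is equi-integrable. For $\delta>0$,
\[
\cL_nW_{n,\ell}=\cL_nh_\delta(W_{n,\ell})+1_{\{|W_{n,\ell}|\ge\delta\}}\,\cL_nW_{n,\ell},
\]
and therefore \eqref{key} gives
\[
\Big|\iint g_n\cL_nW_{n,\ell}\Big|\le C_b\,\delta+C_b\,\alpha_n^{1/3}\big(\alpha_n^{-1/6}+\|\nabla\Phi^\ell\|_2\big)
+C_b\int_{\{|W_{n,\ell}|\ge\delta\}}|\cL_nW_{n,\ell}| .
\]
The last set has measure at most $\|\Phi_n-\Phi^\ell\|_1/\delta$. Letting $n\to\infty$, then $\ell\to\infty$,
then $\delta\to0$, we find that $\lim_\ell\limsup_n|\iint g_n\cL_nW_{n,\ell}|=0$. On the other hand,
$\iint g_n\cL_n\Phi^\ell\to\iint g\,\cL\Phi^\ell$ for fixed $\ell$, by Lemma \ref{l:ren}. The claim follows.

Comparing \eqref{fluxn} with the limit identity, we obtain
$\iint\zeta g_n(\pi_n-\nu\dv u_n)\to\iint\zeta g(\overline p-\nu\dv u)$. By Lemma \ref{l:equi} we may replace
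$\pi_n$ by $p(\rho_n)$ and let $\zeta\uparrow1$.
\end{proof}

\subsection{Strong convergence of the density}

Let $\ft$ be smooth and concave, with $\ft(s)=s$ for $s\le1$ and $\ft(s)=2$ for $s\ge3$. For $j>0$ put
$\ft_j(s)=j\,\ft(s/j)\in\cT$. Extend $\rho_n,u_n,\rho,u$ by zero outside $\Omega$, and to $-1<t<0$ by taking the
densities equal to $\rho_0$ and the velocities equal to $0$.

\begin{lemma}\label{l:strong}
We have $\rho_n\to\rho$ in $L^1(\Omega_T)$ along a subsequence, and hence $\overline p=p(\rho)$. Moreover, for
every $\beta\in C^1[0,\infty)$ that is constant near $\infty$,
\begin{equation}\label{renlim}
\partial_t\beta(\rho)+\dv(\beta(\rho)u)=\beta^\sharp(\rho)\dv u
\quad\text{in distributions on }\R^d\times(-1,T).
\end{equation}
\end{lemma}

\begin{proof}
Pass to a diagonal subsequence along which, for each $j\in\mathbb N$, Lemmas \ref{l:ren} and
\ref{l:flux} apply to $\ft_j$, and the following limits exist:
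\[
\Xi_j=\lim_n\iint\ft_j(\rho_n)\dv(u_n-u),\qquad
\ft_j^\sharp(\rho_n)\dv u_n\wto g_j\ \text{ in }L^2,\qquad
-\alpha_n\ft_j''(\rho_n)|\nabla\rho_n|^2\wto\sigma_j,
\]
the last as measures on $\overline{\Omega_T}$. By \eqref{diss}, $\|\sigma_j\|\le Cj^{1-\gamma}$. Since
$0\le\ft_j^\sharp(s)\le\ft_j(s)1_{\{s>j\}}$, the bound on $\rho_n$ in $L^\gamma$ gives
\begin{equation}\label{tail}
\|\ft_j^\sharp(\rho_n)\|_1+\|\rho_n-\ft_j(\rho_n)\|_1+\|\rho-\ft_j(\rho)\|_1+\|\rho-\overline{\ft_j}\|_1
\le Cj^{1-\gamma}.
\end{equation}
Let $\omega_j=\limsup_n\|\ft_j(\rho_n)-\ft_j(\rho)\|_{\gamma+1}$, and note that
$\|\overline{\ft_j}-\ft_j(\rho)\|_{\gamma+1}\le\omega_j$. It suffices to prove \eqref{renlim} and that
$\omega_j\to0$: then \eqref{tail} gives $\rho_n\to\rho$ in $L^1$, and Vitali's theorem gives $\overline p=p(\rho)$.

\emph{(i) The $\omega_j$ are bounded.} By \eqref{flux},
\[
\nu\,\Xi_j=\lim_n\iint\big(\ft_j(\rho_n)-\ft_j(\rho)\big)\big(p(\rho_n)-p(\rho)\big)
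+\iint\big(\ft_j(\rho)-\overline{\ft_j}\big)\big(\overline p-p(\rho)\big).
\]
The last integrand is nonnegative, as $\ft_j$ is concave and $p$ is convex. Also $\ft_j$ is
nondecreasing, and $|s_1^\gamma-s_2^\gamma|\ge|s_1-s_2|^\gamma\ge|\ft_j(s_1)-\ft_j(s_2)|^\gamma$. Hence
\begin{equation}\label{osc}
c_p\,\omega_j^{\gamma+1}\le\nu\,\Xi_j=\nu\lim_n\iint\big(\ft_j(\rho_n)-\ft_j(\rho)\big)\dv(u_n-u)\le C\omega_j,
\end{equation}
and $\omega_j\le C$.

\emph{(ii) Proof of \eqref{renlim}.} Let $Z_j=\overline{\ft_j}$, which equals $\ft_j(\rho_0)$ for $t<0$.
Passing to the limit in \eqref{ren} with $W\in C_c^\infty(\R^d\times(-1,T))$ gives
\[
\partial_tZ_j+\dv(Z_ju)=g_j+\sigma_j\quad\text{on }\R^d\times(-1,T).
\]
Mollify this equation in $x$, which by (A6) creates an error that tends to $0$ in $L^1$. Mollify the
result in $t$, multiply by $\beta'$ of the mollified function, and remove first the mollification in
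$t$ and then that in $x$. We obtain
\[
\partial_t\beta(Z_j)+\dv(\beta(Z_j)u)=\beta^\sharp(Z_j)\dv u+\beta'(Z_j)g_j+\widetilde\sigma_j,\qquad
\|\widetilde\sigma_j\|\le\sup|\beta'|\;\|\sigma_j\| .
\]
As $j\to\infty$, $Z_j\to\rho$ in $L^1$ and $\widetilde\sigma_j\to0$. If $\beta'=0$ on $[\ell,\infty)$ and
$E_j=\{Z_j\le\ell\}\cap\Omega_T$, then
\[
\|\beta'(Z_j)g_j\|_1\le C\limsup_n\|\ft_j^\sharp(\rho_n)\|_{L^2(E_j)},\qquad
\limsup_n\|\ft_j^\sharp(\rho_n)\|_{L^{\gamma+1}(E_j)}\le2\omega_j+C\ell .
\]
By (i), \eqref{tail} and interpolation between $L^1$ and $L^{\gamma+1}$, $\beta'(Z_j)g_j\to0$ in $L^1$.
This proves \eqref{renlim}.

\emph{(iii) $\omega_j\to0$.} The function $B_j=\ft_j-\ft_{1/j}$ is nondecreasing, vanishes near $0$ and is
constant near $\infty$. Let $\beta(s)=s\int_s^\infty B_j(\xi)\,\xi^{-2}\,{\rm d}\xi$. Then $\beta\in\cT$,
$\beta^\sharp=B_j$, and $\beta''=-B_j'/s\le0$. By \eqref{ren} with $W=1$, and by \eqref{renlim}, for a.a.\ $t$,
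\[
\int_0^t\!\!\int_\Omega B_j(\rho_n)\dv u_n\le\int_\Omega\big(\beta(\rho_n(t))-\beta(\rho_0)\big),\qquad
\int_0^t\!\!\int_\Omega B_j(\rho)\dv u=\int_\Omega\big(\beta(\rho(t))-\beta(\rho_0)\big).
\]
By concavity, $\limsup_n\int_\Omega\beta(\rho_n(t))\le\int_\Omega\beta(\rho(t))$. The integrals on the left are
equicontinuous in $t$, so we may let $t\to T$ and conclude that
$\limsup_n\iint B_j(\rho_n)\dv u_n\le\iint B_j(\rho)\dv u$. As $|B_j-\ft_j|\le2/j$, it follows that
\[
\Xi_j\le\frac Cj+\iint\big(\ft_j(\rho)-\overline{\ft_j}\big)\dv u .
\]
The function $\ft_j(\rho)-\overline{\ft_j}$ tends to $0$ in $L^1$ by \eqref{tail} and is bounded in
$L^{\gamma+1}$ by (i), so it tends to $0$ in $L^2$. By \eqref{osc}, $\omega_j\to0$.
\end{proof}

\subsection{The main theorem}

Let $\vartheta=\min\{\frac23\gamma-1,\frac5{12}\gamma\}$.

\begin{theorem}\label{main}
Under {\rm(H1)--(H3)}, problem {\rm(P)} has a weak solution $(\rho,u,\hp)$ in the sense of Definition
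\ref{def}. It satisfies the renormalized equation \eqref{renlim} and the energy bound \eqref{gron} with
$\alpha=0$, and $\rho\in L^{\gamma+\vartheta}(\Omega_T)$. For $\varsigma>1+\frac12(K+1)d$, the identities
\begin{align*}
\int_0^T\langle\partial_t\rho,\eta\rangle&=\iint\rho u\cdot\nabla\eta,\\
\int_0^T\langle\partial_t(\rho u),w\rangle&=\iint\Big[\big(\rho u\otimes u+c_p\rho^\gamma I-S(\nabla u)
-\tau_1(\hp)+\fz\varrho^2I\big):\nabla w+\rho f\cdot w\Big],\\
\int_0^T\langle M\partial_t\hp,\varphi\rangle&=\int_0^T\!\!\int_OM\big(\hp\,V[u]-\mathbb A\nabla_y\hp\big)\cdot\nabla_y\varphi
\end{align*}
hold for all $\eta\in L^2W^{1,6}$, $w\in L^{(\gamma+\vartheta)/\vartheta}W^{1,r}_0$ and
$\varphi\in L^2(0,T;H^\varsigma(O))$, each time derivative belonging to the dual of the corresponding space
of test functions.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:comp}, \ref{l:equi} and \ref{l:strong}, $(\rho,u,\hp)$ is a weak solution satisfying
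\eqref{renlim}, and \eqref{gron} follows from Lemma \ref{l:bounds}.

To prove the higher integrability, let
$\upsilon=\gamma/\vartheta=\max\{\frac{3\gamma}{2\gamma-3},\frac{12}5\}$ and $\frac1a=\frac56-\frac1\upsilon$. Then
$\frac1a\ge\frac1\gamma+\frac16$, so $m=\rho u\in L^2L^a$. Let $\Psi,G$ correspond to \eqref{momlim}. By
\eqref{Psi1} and Sobolev's inequality,
\[
\Psi\in L^\infty L^2\cap L^2W^{1,a}\subset L^2L^{a^*},\qquad \tfrac1{a^*}=\tfrac12-\tfrac1\upsilon .
\]
Hence $m\otimes u$, $u\cdot\nabla\Psi$ and $\Psi\dv u$ belong to $L^1L^{\upsilon'}$. Since $\upsilon'\le\frac{12}7$, so
does $\Sigma$, by \eqref{b2}, and so does $G$, by \eqref{Psi2}.

Take $\beta=(1+\ft_j)^\vartheta$ and $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$ and $\int_0^T|\chi'|\le2$. The
function $\chi\Psi$ is admissible in \eqref{renlim}: mollification in $t$ and approximation in
$W^{1,a}(\Omega)$ provide smooth functions that converge to it in $L^2W^{1,a}$ and whose time
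derivatives converge in $L^1(\Omega_T)$. As $\partial_t\Psi=p(\rho)+G$, we obtain
\[
\iint\chi\,\beta(\rho)\,p(\rho)
=-\iint\Big(\chi'\beta(\rho)\Psi+\chi\beta(\rho)\,(G+u\cdot\nabla\Psi)+\chi\beta^\sharp(\rho)\,\Psi\dv u\Big).
\]
Now $|\beta(\rho)|+|\beta^\sharp(\rho)|\le C(1+\rho)^\vartheta\in L^\infty L^\upsilon$ and $\upsilon>2$. So the right-hand
side is bounded independently of $j$ and $\chi$, and Fatou's lemma gives $\rho\in L^{\gamma+\vartheta}(\Omega_T)$.

It remains to enlarge the classes of test functions. We have $m\in L^2L^{6/5}$, and the
Fokker--Planck flux lies in $L^2L^1_M$ by \eqref{b3}, while $H^\varsigma(O)\subset W^{1,\infty}(O)$. In the
momentum equation, $\Sigma\in L^2L^{r'}$, $\rho f\in L^2L^\gamma$ and $p(\rho)\in L^{(\upsilon+1)'}(\Omega_T)$, where
$\upsilon+1=(\gamma+\vartheta)/\vartheta\in[2,r]$. The three right-hand sides in the statement are therefore bounded
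functionals on the stated spaces, and the identities follow from \eqref{C}--\eqref{FP} by density.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 6.1]{BS}, with the same exponents $\vartheta$ and $r$ and the
same test spaces. The energy inequality stated there follows from \eqref{gron}. Indeed, if $c_0$ is the
Korn constant used in \cite{BS} and $a_0$ is the least eigenvalue of $A$, then
\[
\cD\ge\mu^Sc_0\|u\|_{H^1(\Omega)}^2+2\fz\varepsilon\|\nabla\varrho\|_{L^2(\Omega)}^2
+k\int_OM\Big(\frac{a_0}\lambda\Big|\nabla_q\sqrt{\hp}\Big|^2+4\varepsilon\Big|\nabla_x\sqrt{\hp}\Big|^2\Big).
\]
\end{remark}

\section{Conclusions}

The theorem of Barrett and S\"uli follows from one Galerkin approximation and one singular limit.
The polymers enter the analysis of the density only through the bounds on $\tau$ and its strong
convergence, both of which come from Hardy's inequality and the energy estimate. As in \cite{BS},
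the condition $\fz>0$ is used to control $\varrho$. The passage $\alpha\to0$ rests on inequality
\eqref{key}, in which the artificial dissipation is weighed against $\|W\|_\infty$. Taking $\hp_0=0$,
the same argument proves the Lions--Feireisl existence theorem for bounded initial densities, with
the artificial viscosity and the artificial pressure removed together.

\appendix
\section{Results quoted from the literature}

\noindent\textbf{(A1) Hardy's inequality} \cite[\S8]{Kuf}. Let $B$ be a ball,
$\delta=\operatorname{dist}(\cdot,\partial B)$ and $\theta>1$. Then
$\int_B\delta^{\theta-2}g^2\le C\int_B\delta^\theta(g^2+|\nabla g|^2)$ for all $g\in H^1_{\rm loc}(B)$.

\smallskip\noindent\textbf{(A2) Linear parabolic equations} \cite[Ch.~3]{LM}. Let
$\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of separable Hilbert spaces. Let
$\mathsf a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $\mathsf V$, measurable in $t$, with
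$\mathsf a(t;g,g)\ge c\|g\|_{\mathsf V}^2-C\|g\|_{\mathsf H}^2$ and $c>0$. For each $g_0\in\mathsf H$ there is a
unique $g\in L^2(0,T;\mathsf V)\cap H^1(0,T;\mathsf V')\subset C([0,T];\mathsf H)$ such that $g(0)=g_0$ and
$\partial_tg+\mathsf a(t;g,\cdot)=0$.

\smallskip\noindent\textbf{(A3) The Aubin--Lions--Simon theorem} \cite[Corollary 4]{Sim}. Let
$X_0\subset X\subset X_1$ be Banach spaces, the first embedding being compact and the second continuous.
A bounded subset of $L^2(0,T;X_0)$ whose time derivatives are bounded in $L^1(0,T;X_1)$ is relatively
compact in $L^2(0,T;X)$.

\smallskip\noindent\textbf{(A4) The Bogovski\u{\i} operator} \cite[Lemma 3.17]{NS}. On a bounded
Lipschitz domain there is a linear map $\cB$ from $\{g\in C_c^\infty(\Omega):\int_\Omega g=0\}$ to
$C_c^\infty(\Omega)^d$ such that $\dv\cB g=g$ and, for $1<a<\infty$ and $v\in C_c^\infty(\Omega)^d$,
\[
\|\cB g\|_{W^{1,a}(\Omega)}\le C_a\|g\|_{L^a(\Omega)},\qquad \|\cB\dv v\|_{L^a(\Omega)}\le C_a\|v\|_{L^a(\Omega)} .
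\]

\noindent\textbf{(A5) Singular integrals and the div-curl lemma} \cite[\S4.4.1 and Lemma 4.25]{NS}. The
operator $\cK=\nabla\Delta^{-1}$ is convolution with the odd kernel $x/(|\mathbb S^{d-1}||x|^d)$. The operators
$\cR_{ij}=\cR_{ji}=\partial_i\cK_j$ are symmetric and bounded on $L^a(\R^d)$ for $1<a<\infty$. If $g_n\wto g$ in
$L^{a_1}(\R^d)$ and $v_n\wto v$ in $L^{a_2}(\R^d)$, with $a_1,a_2<\infty$ and
$\frac1a=\frac1{a_1}+\frac1{a_2}<1$, then
\[
g_n\cR_{ij}v_n-v_n\cR_{ij}g_n\wto g\,\cR_{ij}v-v\,\cR_{ij}g\quad\text{in }L^a(\R^d).
\]

\noindent\textbf{(A6) Friedrichs' commutator lemma} \cite[Lemma II.1]{DL}. Let $\mathsf I$ be a bounded
interval, $Z\in L^2(\R^d\times\mathsf I)$ and $u\in L^2(\mathsf I;H^1(\R^d))$, both vanishing for $x$ outside a
fixed ball. If $(\cdot)_\delta$ denotes mollification in $x$, then $\dv(Z_\delta u)-\dv(Zu)_\delta\to0$ in
$L^1(\R^d\times\mathsf I)$ as $\delta\to0$.

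\end{document}
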